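# Bäcklund transformations for the Gaudin magnet of any simple Lie algebra, and their completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed formulas are found for elementary Bäcklund transformations of the rational Gaudin magnet of an arbitrary simple Lie algebra. They generate a lattice of commuting birational symplectic maps with the spectrality property, including exact time-discretizations of the flows. For four or more spins the list is proved complete: a symplectic map that preserves the integrals, and is rational in the spins and in the spectral data at finitely many fixed points, is one of these maps followed by an explicit rotation. For sl(2) this proves a precise form of a conjecture of Hone, Kuznetsov and Ragnisco.

## 1. Introduction

A Bäcklund transformation (BT) of a finite-dimensional integrable system is a symplectic map that keeps the integrals fixed and depends on a parameter. Such maps go back to Veselov's integrable correspondences [1]. Kuznetsov and Sklyanin [2] discovered their spectrality: the parameter and its conjugate variable give a point of the spectral curve. Hone, Kuznetsov and Ragnisco [3] used this to write down one- and two-point BTs of the sl(2) Gaudin magnet. They closed by suggesting that every other integrable map of that model can be built from theirs.

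The construction has since been interpreted on Jacobians [4], carried over to the trigonometric and elliptic sl(2) magnets [5, 6], and extended to gl(r), in general implicitly [7]. Geometrically, BTs are Hecke modifications [8]. These exist for any reductive group as operations on Higgs bundles [9, 10, 11], but that theory does not supply formulas in the spin variables. Nor does it say whether the Gaudin magnet has other integrable maps.

This paper contains three results, valid for every simple Lie algebra.

i) Two explicit families of elementary maps generate all BTs. One family is attached to minuscule coweights and contains the map of [3]. The other is attached to long roots and exists also for $G_2$, $F_4$ and $E_8$, which have no minuscule coweights (Section 3).

ii) A single identity gives the generating function and the spectrality of all these maps. The two-point maps are time-one maps of explicit Hamiltonians (Sections 4 and 5).

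iii) With at least four spins, there are no other integrable maps in the class described in the abstract. The same holds for two or three spins if there are fewer parameters than spins (Sections 6 and 7).

The third result is the main one, and to our knowledge it is new already for sl(2).

Several ingredients are borrowed. Our elementary matrices have the shape of the semisimple and nilpotent dressing factors of soliton theory [12, 13, 14]. The maps based at the poles of the Lax matrix are isospectral Schlesinger transformations [15]. The closest classification results we know are those of Woolf [16], on rational sections of relative Picard schemes and of the Hitchin fibration, and Baraglia [17], on biholomorphic automorphisms of Higgs moduli spaces. Section 6 follows the pattern of [16], and Section 7 uses the description of centralizers in [9].

## 2. Gaudin magnet

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$ with $\ell$ positive roots. Let $G$ be its adjoint group, $T$ a maximal torus with Lie algebra $\mathfrak t$, and $W$ the Weyl group. The invariant form $(\,,)$ is normalized so that long roots have square length 2. The coroot and coweight lattices are $Q^\vee\subset P^\vee\subset\mathfrak t$, and each $\kappa\in P^\vee$ defines a cocharacter $z^\kappa\in T$. We write $I=(I_1,\dots,I_r)$ for basic invariant polynomials, of degrees $d_i$.

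The Lax matrix is
$$L(u)=\chi+\sum_{j=1}^n\frac{S_j}{u-a_j},\qquad S_j=\mathrm{Ad}_{g_j}\sigma_j,\qquad n\ge2. \tag{2.1}$$
The $a_j$ are distinct, and $\chi,\sigma_j$ are fixed regular elements of $\mathfrak t$. We denote by $S=\sum S_j$ the total spin and by $J$ its $\mathfrak t$-component. The phase space $\mathcal X$ is the product of the orbits of the $\sigma_j$. It has dimension $2n\ell$ and symplectic form
$$\omega=\delta\theta,\qquad \theta=\sum_j(\sigma_j,g_j^{-1}\delta g_j), \tag{2.2}$$
where the $g_j$ are local sections. Hamilton's equations are $\dot S_j=[\nabla_jH,S_j]$. For $H=\psi(L(v))$, with $\psi$ an invariant function, they read
$$\dot L(u)=\Big[\frac{\nabla \psi(L(v))}{v-u},\,L(u)\Big]. \tag{2.3}$$

We use three standard facts [18, 19]. Let $N$ be the positive unipotent subgroup, $\mathfrak n$ its Lie algebra, and $f$ a sum of negative simple root vectors.

- **(K1)** The map $I$ has a section $\varsigma$ such that $(g,c)\mapsto\mathrm{Ad}_g\varsigma(c)$ is an isomorphism $N\times\mathbb C^r\to f+\mathfrak t+\mathfrak n$.
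- **(K2)** The same formula maps $G\times\mathbb C^r$ submersively onto the regular elements. Hence two holomorphic germs of regular elements with equal invariants are holomorphically conjugate.
- **(K3)** For $\mu\in\mathfrak t$, the vectors $\nabla I_i(\mu)$ span the subspace of $\mathfrak t$ fixed by the stabilizer of $\mu$ in $W$. The $\nabla I_i$ are a basis of the $\mathbb C[\mathfrak t]^W$-module of equivariant polynomial maps $\mathfrak t\to\mathfrak t$.

### 2.1 Integrals and the spectral curve

The integrals are the coefficients of $b(u)=I(L(u))$. The leading terms of $b_i$ at the $a_j$ and its value at infinity are fixed. So $b$ lies in an affine space $\mathcal H$ of dimension $n\ell$:
$$b_i=b_i^0+v_i,\qquad v_i(u)=\frac{\text{polynomial of degree}<n(d_i-1)}{\prod_j(u-a_j)^{d_i-1}}. \tag{2.4}$$
Since $d_i\geq2$, *the values of $b$ at any $n$ points of $\mathbb C\setminus\{a_j\}$ are independent affine coordinates on $\mathcal H$.* One of these values may be replaced by $J$, which is equivalent to the $1/u$ coefficient of $b$.

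The role of the spectral curve is played by the cameral curve
$$\Gamma_b:\quad I(\mu)=b(u),\qquad\mu\in\mathfrak t. \tag{2.5}$$
It is a $W$-cover of the $u$-sphere, unramified over the $a_j$ and $\infty$. For sl(2) it is the hyperelliptic curve of [3].

Fix a set $\Lambda=\{\lambda_1,\dots,\lambda_m\}$, possibly empty, of distinct points of $\mathbb C\setminus\{a_j\}$. Put
$$\Sigma=\{a_1,\dots,a_n\}\cup\Lambda\cup\{\infty\},\qquad U=\mathbb P^1\setminus\Sigma.$$
Let $\mathcal H_\Lambda$ be the variety of tuples $(b,\mu_1,\dots,\mu_m)$ with $I(\mu_i)=b(\lambda_i)$. Let $\mathcal X_\Lambda$ be the variety of tuples $(L,\mu_1,\dots,\mu_m)$ with $\mu_i\in\mathfrak t$ regular and conjugate to $L(\lambda_i)$. It is an unramified cover of an open part of $\mathcal X$. Our maps will be single-valued on $\mathcal X_\Lambda$.

For $x\in\Sigma$ use the local coordinate $z=u-x$, or $z=1/u$ at infinity. We single out the branches
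$$\mu_{a_j}(z)=\sigma_j/z+O(1),\qquad\mu_{\lambda_i}(z)=\mu_i+O(z),\qquad\mu_\infty(z)=\chi+Jz+O(z^2).$$
There are holomorphic germs $g_x(z)\in G$, unique up to a right factor in $T$, with
$$L=\mathrm{Ad}_{g_x}\mu_x. \tag{2.6}$$
At infinity we always take
$$g_\infty=\exp\big(zy+O(z^2)\big),\qquad y=-(\mathrm{ad}\,\chi)^{-1}(S-J)\in\mathfrak t^\perp. \tag{2.7}$$

### 2.2 Level sets

We show that *the map $\mathcal X\to\mathcal H$ is dominant and its general fibre is irreducible.*

Let $\mathcal K\subset\mathcal X$ be defined by $S_1\in f+\mathfrak t+\mathfrak n$ and $S_j\in\sigma_j+\mathfrak n$ for $j\ge2$. By (K1) it is an affine space of dimension $n\ell$. On it, $(u-a_1)L(u)$ takes values in $f+\mathfrak t+\mathfrak n$.

Suppose $L,\tilde L\in\mathcal K$ have equal integrals. By (K1), $\tilde L=\mathrm{Ad}_ML$ with a rational $M(u)\in N$, holomorphic except possibly at $x=a_2,\dots,a_n,\infty$. At such a point choose $g_x(0),\tilde g_x(0)\in N$. Then $\tilde g_x^{-1}M=t\,g_x^{-1}$ with $t(z)\in T$. Comparing the $T$-components in the Gauss decomposition $N_-TN$ shows that $t$ is holomorphic and $t(0)=1$. So $M$ is holomorphic on the sphere with $M(\infty)=1$, and $M=1$.

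Thus $\mathcal K\to\mathcal H$ is injective, and therefore birational. The generic fibre of $\mathcal X\to\mathcal H$ is smooth and connected and has a rational point, so it is geometrically irreducible. This proves the claim.

By counting dimensions, the vector fields (2.3) span the tangent spaces of a general level set. Also, $\mathcal X_\Lambda$ is irreducible because $\mathcal H_\Lambda$ is. The latter is an affine space for $m\le n$, and Lemma 1 below covers all $m$.

## 3. One-point basic maps

Let $L$ and $\tilde L$ lie over the same point of $\mathcal H_\Lambda$. A *Darboux matrix* from $L$ to $\tilde L$ is a rational function $M(u)\in G$, holomorphic on $U$, with $\tilde L=\mathrm{Ad}_ML$. The product $\tilde g_x^{-1}Mg_x$ commutes with $\mu_x$, so
$$M=\tilde g_x\,z^{\nu_x}\,t_x(z)\,g_x^{-1},\qquad\nu_x\in P^\vee, \tag{3.1}$$
with $t_x(z)\in T$ holomorphic. We call $\nu=(\nu_x)_{x\in\Sigma}$ the *type* of $M$ and $\gamma=t_\infty(0)$ its *twist*. Under composition, types add and twists multiply.

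The class of $\nu_x$ in $P^\vee/Q^\vee=\pi_1(G)$ is the class of $M$ on a small circle round $x$. These classes add up to zero, so $\nu$ lies in the lattice
$$\mathcal L=\Big\{\nu\in(P^\vee)^\Sigma:\ \sum_x\nu_x\in Q^\vee\Big\}, \tag{3.2}$$
which has rank $r(n+m+1)$.

*The data $L,\nu,\gamma$ determine $M$ and $\tilde L$.* Indeed, if $M'$ is another solution, then (3.1) shows that $M'M^{-1}$ is holomorphic everywhere and equals 1 at infinity.

Conversely, let $M$ be rational and holomorphic on $U$. Suppose that each $Mg_xz^{-\nu_x}$ is holomorphic at $z=0$, with value $\gamma\in T$ when $x=\infty$. Then (2.6) shows that $\mathrm{Ad}_ML$ again has the form (2.1), and $M$ is a Darboux matrix of type $\nu$ and twist $\gamma$. For example, a constant $\gamma\in T$ has type 0 and twist $\gamma$.

### 3.1 The root map

Fix $x\in\Sigma$ and a long root $\alpha$, with root vectors satisfying $(e_\alpha,e_{-\alpha})=1$. Expand $L$, or $zL$ if $x=a_j$, as $L_0+zL_1+\cdots$. Let $\mu$ be the corresponding one of $\mu_i,\sigma_j,\chi$, so that $L_0=\mathrm{Ad}_{g_x(0)}\mu$.

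Put $e=\mathrm{Ad}_{g_x(0)}e_\alpha$. Up to scale, $e$ is found by linear algebra: it is the common eigenvector of the operators $\mathrm{ad}\,\nabla I_k(L_0)$ with eigenvalues $\alpha(\nabla I_k(\mu))$. Define
$$M=\exp\frac Xz,\qquad X=-\frac{\alpha(\mu)}{(e,L_1)}\,e. \tag{3.3}$$

We claim that $Mg_xz^{-\alpha^\vee}$ is holomorphic. Write $g_x=g_x(0)\exp(z\eta+O(z^2))$ and $c=(e_\alpha,\eta)$. Then (2.6) gives $(e,L_1)=\alpha(\mu)c$, so $X=-e/c$. Factorize
$$g_x=g_x(0)\exp(cz\,e_{-\alpha})\,k(z).$$
Here $\log k$ is $O(z)$, and its $e_{-\alpha}$-component is $O(z^2)$. Since $\alpha$ is long, $\beta(\alpha^\vee)\ge-1$ for every root $\beta\ne-\alpha$. Hence $z^{\alpha^\vee}kz^{-\alpha^\vee}$ is holomorphic. The claim now follows from an identity in the $SL(2)$ attached to $\alpha$:
$$\begin{pmatrix}1&-1/(cz)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\cz&1\end{pmatrix}=\begin{pmatrix}0&-1/c\\c&z\end{pmatrix}\begin{pmatrix}z&0\\0&1/z\end{pmatrix}.$$

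For finite $x$, therefore, (3.3) is a Darboux matrix of type $\alpha^\vee$ at $x$ and 0 elsewhere, with twist 1. For $x=\infty$ the same holds after multiplying $M$ on the left by the inverse of $(Mg_\infty z^{-\alpha^\vee})|_{z=0}$.

For a long root, $[e,[e,Y]]=-2(e,Y)e$ for all $Y$. So at $x=\lambda\in\Lambda$ the map reads
$$\boxed{\ \tilde S_j=S_j+\frac{[X,S_j]}{a_j-\lambda}-\frac{(X,S_j)\,X}{(a_j-\lambda)^2},\qquad X=-\frac{\alpha(\mu)\,e}{(e,L'(\lambda))}.\ } \tag{3.4}$$
This formula is the same for all simple Lie algebras.

### 3.2 The minuscule map

Let $\varpi$ be a minuscule coweight, so that $\mathrm{ad}\,\varpi$ gives a grading $\mathfrak g=\mathfrak g_{-1}+\mathfrak g_0+\mathfrak g_1$. Let $G_+$ be the parabolic subgroup with Lie algebra $\mathfrak g_0+\mathfrak g_1$. For finite $x\in\Sigma$ put
$$M=\exp(p)\,(u-x)^\varpi\exp(q),\qquad p=(\mathrm{ad}\,\chi)^{-1}S_+ . \tag{3.5}$$
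Here $S_+$ is the $\mathfrak g_1$-component of $S$. The element $q\in\mathfrak g_{-1}$ is defined by the Gauss decomposition $\exp(q)g_x(0)\in G_+$, and is rational in $L_0$ and $\mu$.

Conjugation by $z^\varpi$ keeps holomorphic any germ whose value at 0 lies in $G_+$. Hence $Mg_xz^{-\varpi}$ is holomorphic at $x$. As $u\to\infty$ we have $u^\varpi\exp(q)u^{-\varpi}\to1$, while (2.7) gives $u^\varpi g_\infty u^{-\varpi}\to\exp(-p)$. So $Mg_\infty u^{-\varpi}\to1$.

Thus (3.5) has type $\varpi$ at $x$ and $-\varpi$ at infinity, with twist 1. For sl(2) and $x=\lambda$, multiplying it on the left by $\mathrm{diag}(1,\gamma)$ gives the one-point matrix of [3].

### 3.3 Composite maps

The formulas require $(e,L_1)\ne0$ and $g_x(0)\in\exp(\mathfrak g_{-1})G_+$. By irreducibility, it is enough to find one point where these conditions hold.

For $x=a_j$ or $\infty$, take all $S_k=\sigma_k$, and add $e_{-\alpha}$ to one spin, other than $S_j$ if $x=a_j$.

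For $x=\lambda$, order $\mathbb C$ lexicographically. Choose $\sigma_j'\in W\sigma_j$ so that the same roots are positive on $\sigma'_j/(\lambda-a_j)$ as on $\chi$. Take $S_j=\sigma_j'+c_je_{-\alpha}$ with
$$\sum_j\frac{c_j}{\lambda-a_j}=0,\qquad\sum_j\frac{c_j}{(\lambda-a_j)^2}\ne0.$$
Then $L(\lambda)$ is a regular element of $\mathfrak t$, which we take as $\mu$. In each case $g_x(0)=1$ and $(e_\alpha,L_1)\neq0$.

So (3.3) and (3.5) define rational maps of $\mathcal X_\Lambda$ to itself. They are injective where defined, because $M^{-1}$ is determined by $\tilde L$, its type and its twist. Hence they are birational.

The coroots of long roots generate $Q^\vee$, and each nonzero class in $P^\vee/Q^\vee$ contains a minuscule coweight. Therefore the types of (3.3) and (3.5) generate $\mathcal L$. Together with uniqueness, this proves the following.

**Theorem 1.** *For each $\nu\in\mathcal L$ and $\gamma\in T$ there is a unique birational map $B_{\nu,\gamma}$ of $\mathcal X_\Lambda$ given by a Darboux matrix of type $\nu$ and twist $\gamma$. It is a product of the maps (3.3), (3.5), their inverses and $\mathrm{Ad}_\gamma$. These maps preserve all integrals and satisfy $B_{\nu,\gamma}B_{\nu',\gamma'}=B_{\nu+\nu',\gamma\gamma'}$.*

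## 4. Symplecticity and spectrality

Consider any holomorphic family of Darboux matrices of type $\nu$, in which the $\lambda_i$ and $\gamma$ may also vary. Write $t_\infty=\gamma\exp(zt^{(1)}+O(z^2))$, and take $g_{a_j}(0)=g_j$ and $\tilde g_{a_j}(0)=\tilde g_j$. We prove that the function
$$F=\sum_j\big(\sigma_j,\log t_{a_j}(0)\big)-(\chi,t^{(1)}) \tag{4.1}$$
satisfies
$$\delta F=\theta-\tilde\theta+\sum_i(\nu_{\lambda_i},\mu_i)\,\delta\lambda_i+(J,\gamma^{-1}\delta\gamma). \tag{4.2}$$

The proof is a residue computation of the kind used in [20]. The form $(L,M^{-1}\delta M)\,du$, with $\delta$ taken at fixed $u$, has poles only in $\Sigma$. Put $D_x=z^{\nu_x}t_x$. By (2.6) and (3.1),
$$(L,M^{-1}\delta M)=\big(\mu_x,\ \tilde g_x^{-1}\delta\tilde g_x-g_x^{-1}\delta g_x+D_x^{-1}\delta D_x\big).$$

- The residues at the $a_j$ add up to $\tilde\theta-\theta+\delta\sum_j(\sigma_j,\log t_{a_j}(0))$.
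- At $\lambda_i$ the only singular term comes from $\delta\log z=-\delta\lambda_i/z$. The residue is $-(\nu_{\lambda_i},\mu_i)\delta\lambda_i$.
- At infinity the terms with $g_\infty,\tilde g_\infty$ are $O(z^2)$, because $y\perp\mathfrak t$. The residue is $-(J,\gamma^{-1}\delta\gamma)-\delta(\chi,t^{(1)})$.

The residues sum to zero, which is (4.2).

At fixed parameters, (4.2) gives $\tilde\omega=\omega$. So *every $B_{\nu,\gamma}$ is symplectic, with generating function $F$.* If $F$ is expressed through old and new canonical coordinates that are independent on the graph of the map, (4.2) also gives the spectrality relations
$$\frac{\partial F}{\partial\lambda_i}=(\nu_{\lambda_i},\mu_i),\qquad\frac{\partial F}{\partial\log\gamma}=J. \tag{4.3}$$
For the root map (3.4) the generating function is
$$F=\sum_j\Big(\sigma_j,\ \log\Big(\tilde g_j^{-1}\exp\Big(\frac X{a_j-\lambda}\Big)\,g_j\Big)\Big)-(\chi,X).$$

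## 5. Two-point maps as discrete-time flows

Let $L(u)=\mathrm{Ad}_{g(u)}\mu(u)$ be holomorphic and regular semisimple on a disc containing $\lambda_1$ and $\lambda_2$, and put $\mu_i=\mu(\lambda_i)$. Let $\kappa\in P^\vee$. We show that *the map of type $\kappa$ at $\lambda_1$ and $-\kappa$ at $\lambda_2$, with twist 1, is the time-one map of*
$$H=\int_{\lambda_2}^{\lambda_1}(\kappa,\mu(v))\,dv, \tag{5.1}$$
wherever that flow exists. The link between spectrality and interpolating flows is due to Zullo [21]. The proof below is the factorization method of [22].

Put $Y(u)=\mathrm{Ad}_{g(u)}\kappa$. By (2.3), the flow is $\dot L=[Z,L]$ with
$$Z(u)=\int_{\lambda_2}^{\lambda_1}\frac{Y(v)\,dv}{v-u}=Y(u)\log\frac{u-\lambda_1}{u-\lambda_2}+Z_+(u),$$
where $Z_+$ is holomorphic in the disc. Solve $\dot\Psi=Z\Psi$ and $\dot\Psi_+=Z_+\Psi_+$, with initial value 1 at time $\tau=0$.

The matrix $\Psi$ is holomorphic off the segment $[\lambda_2,\lambda_1]$, equals 1 at infinity, and carries $L|_{\tau=0}$ to $L$. Since $Y$ commutes with $L$, both $L$ and $Y$ evolve in the disc by $\mathrm{Ad}_{\Psi_+}$. Hence
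$$\Psi=\Psi_+\exp\Big(\tau\,Y|_{\tau=0}\,\log\frac{u-\lambda_1}{u-\lambda_2}\Big). \tag{5.2}$$
At $\tau=1$ this is single-valued, and is a Darboux matrix of the stated type. Uniqueness finishes the proof.

As $\lambda_1\to\lambda_2$, the map discretizes the flow of $(\kappa,\mu(\lambda_2))$ with step $\lambda_1-\lambda_2$. Since $b(v)=I(\mu(v))$, these flows span the same directions as all the Gaudin flows, including those of the higher Hamiltonians.

## 6. The generic spectral curve

This section prepares for the classification by finding the divisors and invertible functions on the generic curve (2.5).

**Lemma 1.** *Let $k\supset\mathbb C$ be a field and $\lambda_1,\dots,\lambda_s$ distinct elements of $k\setminus\{a_j\}$. Let $R$ be the coordinate ring over $k$ of the corresponding variety $\mathcal H_\Lambda$. Then $R$ is a domain whose units are $k^*$. It is factorial if $n\ge4$ or $s\le n$.*

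*Proof.* For $s\le n$, $R$ is a polynomial ring by (2.4). In general, introduce a variable $\zeta$ and define $\hat R$ by the equations
$$I_i(\mu_l)=\zeta^{d_i}b_i^0(\lambda_l)+v_i(\lambda_l).$$
This ring is graded by $\deg\zeta=\deg\mu_l=1$ and $\deg v_i=d_i$. It is finite and free over $k[\zeta,v]$, and is a complete intersection.

The map $I|_{\mathfrak t}$ is unramified at regular elements, and any $n$ of the values $v(\lambda_l)$ are independent. So the variety is smooth over the $\zeta$-line wherever at most $n$ of the $\mu_l$ are non-regular. By the same independence, the remaining points have codimension at least $n$ in each fibre $\zeta=\mathrm{const}$.

By Serre's criterion, $\hat R$ and $\hat R/(\zeta)$ are normal. Being positively graded, they are domains. Hence the units of $\hat R[\zeta^{-1}]=R[\zeta^{\pm1}]$ are $k^*\zeta^{\mathbb Z}$, which proves the first assertion.

Grothendieck's theorem [23, XI.3.14] says that a local complete intersection ring which is regular in codimension $\le3$ is factorial. For $n\ge4$ it applies to $\hat R$ at the vertex. A positively graded normal domain has the same class group as its local ring at the vertex [24, §10]. So $\hat R$ is factorial, and therefore so is $R$. ∎

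If $J$ is fixed, the same proof works with $n-1$ in place of $n$. So the fibres of $J:\mathcal H_\Lambda\to\mathfrak t$ are irreducible when $n\ge4$ or $m<n$.

**Lemma 2.** *The curve $\Gamma_b$ is irreducible for $b$ outside a subset of codimension 2 in $\mathcal H$.*

*Proof.* The monodromy group $W'\subset W$ of $\Gamma_b$ is generated by the local monodromies at the branch points, and their product is 1. Each of them fixes some $\mu$ lying over its branch point. So it is trivial or a reflection, unless $b(u)$ lies in the image $C\subset\mathbb C^r$ of the intersections of two mirrors.

The set $C$ has codimension 2, and the values of $b$ at two points are independent. Therefore those $b$ which meet $C$ at two different points $u$ form a set of codimension at least $2\cdot2-2=2$. For any other $b$ there is at most one exceptional generator, and it can be omitted. Then $W'$ is generated by reflections.

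Suppose such a $W'$ is proper. It has $\ell'<\ell$ reflections, and its basic invariants on $\mathfrak t$ have degrees $d_i'$ with $\sum(d_i'-1)=\ell'$. On a component of $\Gamma_b$ with stabilizer $W'$, these invariants are rational functions of $u$. They have poles only at the $a_j$, of order at most $d'_i$. Their leading coefficients and values at infinity lie in a finite set. As in (2.4), they depend on at most $n\ell'$ parameters, and they determine $b$. Such $b$ have codimension at least $n\geq2$. ∎

Let $\mathbb K$ be the function field of $\mathcal H_\Lambda$. Let $\Gamma$ be the complete curve (2.5) over $\mathbb K$, and $\Gamma^\circ$ its part over $U$. The points of $\Gamma$ over $\Sigma$ are $\mathbb K$-rational.

**Lemma 3.** *Let $n\ge4$ or $m<n$. Then $\Gamma^\circ$ is smooth, and every divisor on it defined over $\mathbb K$ is principal. Over any extension field of $\mathbb K$, the invertible functions on $\Gamma^\circ$ are the constant multiples of products of powers of $u-x$, with $x\in\Sigma$ finite.*

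*Proof.* Let $A$ be the coordinate ring of the total space of the curves (2.5) in $\mathcal H_\Lambda\times U\times\mathfrak t$. It is free over $\mathbb C[\mathcal H_\Lambda\times U]$.

Apply Lemma 1 to the points $\lambda_1,\dots,\lambda_m,u$ over $k=\mathbb C(u)$. It shows that $A\otimes_{\mathbb C[U]}\mathbb C(u)$ is factorial, with units $\mathbb C(u)^*$. Applied to $\lambda_1,\dots,\lambda_m,c$ with $c\in U$, it shows that $u-c$ is prime in $A$. A Noetherian domain that becomes factorial after inverting prime elements is factorial (Nagata's criterion). So $A$ is factorial, and its units are those of $\mathbb C[U]$.

The ring of $\Gamma^\circ$ is obtained from $A$ by inverting the nonzero elements of $\mathbb C[\mathcal H_\Lambda]$. It is therefore factorial of dimension one, which gives the first assertion.

Let $\rho$ be a prime element of the factorial ring $\mathbb C[\mathcal H_\Lambda]$. The family of curves is flat, and its members are reduced because $\chi$ is regular. By Lemma 2, the general member over $\{\rho=0\}$ is irreducible. So $\rho$ remains prime in $A$, and the localization creates no units beyond the factors from $\mathbb K^*$.

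Finally, over an extension field, the divisor on $\Gamma$ of such a unit is supported at $\mathbb K$-rational points. A divisor over $\mathbb K$ that becomes principal over an extension is already principal over $\mathbb K$. ∎

## 7. Completeness

**Theorem 2.** *Let $n\ge4$ and $m$ be arbitrary, or let $n\ge2$ and $m<n$. A rational map $\varphi:\mathcal X_\Lambda\dashrightarrow\mathcal X$ is symplectic and preserves the integrals if and only if $\varphi=B_{\nu,\gamma(J)}$, where $\nu\in\mathcal L$ and*
$$\gamma(J)=\gamma_0\prod_l\big((\kappa_l,J)-c_l\big)^{\kappa_l},\qquad\gamma_0\in T,\quad0\neq\kappa_l\in P^\vee,\quad c_l\in\mathbb C, \tag{7.1}$$
*with finitely many factors. The type $\nu$ and the function $\gamma$ are determined by $\varphi$.*

In particular, all such maps lift to birational maps of $\mathcal X_\Lambda$, and they commute. No Lax representation is assumed for $\varphi$, and the main task is to produce one. Let $\varphi$ be symplectic and preserve the integrals. Put $\tilde L=\varphi(L)$, and let $\mathbb F$ be the function field of $\mathcal X_\Lambda$.

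### 7.1 Intertwiners and their divisors

First, *for general $b$ the element $L(u)$ is regular at every $u\in U$.* Smoothness of (2.5) means that the image of $d(I|_{\mathfrak t})_\mu$ and the vector $b'(u)$ together span $\mathbb C^r$. By (K3), at a ramification point $\mu$ lies on exactly one mirror, and $b'(u)$ is not in that image. If $L(u)$ were not regular there, it would be conjugate to $\mu$. Then $b'(u)=dI_{L(u)}(L'(u))$ would lie in that image, because the $\nabla I_i(\mu)$ belong to $\mathfrak t$. This is a contradiction.

Let $\hat G$ be the simply connected group and $\hat T$ its torus, whose cocharacter lattice is $Q^\vee$. By Hilbert's Theorem 90 there are rational maps $g,\tilde g:\Gamma\dashrightarrow\hat G$ over $\mathbb F$ with $L=\mathrm{Ad}_g\mu$ and $\tilde L=\mathrm{Ad}_{\tilde g}\mu$. Then $\Phi=\tilde gg^{-1}$ is an *intertwiner*, meaning that $\mathrm{Ad}_\Phi L=\tilde L$. All other intertwiners have the form
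$$\Phi\,[t],\qquad[t]=g\,t\,g^{-1},\qquad t:\Gamma\dashrightarrow\hat T.$$

Near any point $P\in\Gamma$ there is an intertwiner $\Phi_0$ that is a holomorphic function of $u$. This follows from (K2) over $U$ and from (2.6) over $\Sigma$. Write $\Phi=\Phi_0[t_P]$ and define
$$\mathrm{ord}_P\Phi=\mathrm{ord}_P\,t_P\in Q^\vee.$$
This does not depend on $\Phi_0$. Indeed, the characters of $t$ are eigenvalues of $[t]$ in representations, so $t$ is holomorphic whenever $[t]$ is.

The definition works equally with formal series. It gives a divisor $\mathrm{div}\,\Phi$ over $\mathbb F$ with coefficients in $Q^\vee$. Its class in $\mathrm{Pic}(\Gamma)\otimes Q^\vee$ depends only on $L$ and $\tilde L$.

### 7.2 The class is an integral of motion

Since $\varphi$ is symplectic and preserves $H=I_i(L(v))$, it commutes with the flow of $H$. Let $\Psi$ and $\tilde\Psi$ be the fundamental solutions of the linear problems attached to (2.3) for $L$ and $\tilde L$. They are holomorphic for $u\ne v$. The product $\Phi(\tau)=\tilde\Psi\Phi\Psi^{-1}$ intertwines the two Lax matrices at time $\tau$.

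The argument that gave (5.2) shows that near $u=v$
$$\Psi=\Psi_+\exp\frac{\tau\,\nabla I_i(L(u))|_{\tau=0}}{v-u},$$
with $\Psi_+$ holomorphic, and similarly for $\tilde\Psi$. The two exponentials cancel in $\Phi(\tau)$, because $\mathrm{Ad}_\Phi\nabla I_i(L)=\nabla I_i(\tilde L)$. So $\Phi(\tau)$ is rational on $\Gamma$ and has the same divisor as $\Phi$.

By Section 2.2, the class of $\mathrm{div}\,\Phi$ is therefore constant on general level sets. As these are irreducible, the class comes from a $\mathbb K$-point of the Picard scheme of $\Gamma$, tensored with $Q^\vee$. Since $\Gamma$ has a $\mathbb K$-point, it is represented by a divisor over $\mathbb K$. By Lemma 3, this divisor can be taken to lie over $\Sigma$. After multiplying $\Phi$ by some $[t]$, we may thus assume that
$$\mathrm{ord}_P\Phi=0\qquad\text{for all }P\in\Gamma^\circ. \tag{7.2}$$

### 7.3 Descent to the $u$-sphere

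The Weyl group acts on $\Gamma$, and $[t]\circ w=[t^w]$, where $t^w=w^{-1}(t\circ w)$. For a simple reflection $s_i$, the map $\Phi\circ s_i$ is another intertwiner satisfying (7.2). So
$$\Phi\circ s_i=\Phi\,[c_i],$$
where $c_i$ is invertible on $\Gamma^\circ$. By Lemma 3, $c_i$ is a function of $u$ alone. From $s_i^2=1$ we get $c_i\,s_i(c_i)=1$.

The function $\alpha_i(\mu)$ has poles over the $a_j$, so it has a zero, which must lie in $\Gamma^\circ$. Thus $s_i$ has fixed points. At any fixed point $P$ we have $c_i=t_P^{s_i}/t_P$, and therefore
$$c_i(P)=\alpha_i^\vee\big(\alpha_i(t_P(P))\big)^{-1}. \tag{7.3}$$

Let $\xi$ be a fundamental weight other than the $i$-th. Then $\xi(c_i)^2=1$, and (7.3) forces $\xi(c_i)=1$. Hence $c_i=\alpha_i^\vee(f_i)$, where $f_i(u)$ is invertible on $U$. The cocharacter $\alpha_i^\vee$ is injective into $\hat T$, so (7.3) becomes
$$f_i(P)\,\alpha_i(t_P(P))=1. \tag{7.4}$$

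Now pass to the adjoint group. There is a unique $t'(u)\in T$ with $\alpha_i(t')=f_i$ for all $i$. Put $M=\Phi\,[t']$. Since $s_i(t')=t'\,\alpha_i^\vee(f_i)^{-1}$, we get $M\circ s_i=M$ for all $i$. So $M$ is a rational function of $u$ with $\tilde L=\mathrm{Ad}_ML$.

By (7.2), $M$ is holomorphic on $U$ away from the branch points. Over a branch point, choose $P$ fixed by a simple reflection $s_i$. There $M=\Phi_0[t]$, where $t=t_Pt'$ is holomorphic and $t^{s_i}=t$. By (7.4), $t(P)\in\ker\alpha_i$.

This kernel is connected in the adjoint torus. So $t=\exp\eta$ with $\eta$ holomorphic and $\alpha_i(\eta(P))=0$, and uniqueness of the logarithm gives $\eta^{s_i}=\eta$. Extend $\eta$ equivariantly to a neighbourhood of the whole fibre. As $\Gamma^\circ$ is pulled back from $\mathfrak t\to\mathfrak t/W$, (K3) gives $\eta=\sum_k\eta_k(u)\nabla I_k(\mu)$ with holomorphic $\eta_k$. Then
$$[t]=\exp\sum_k\eta_k(u)\,\nabla I_k(L(u))$$
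is holomorphic, and so is $M$.

Thus $M$ is a Darboux matrix. By Theorem 1 and uniqueness, $\varphi=B_{\nu,\gamma}$ with $\nu\in\mathcal L$ and a twist $\gamma\in T(\mathbb F)$.

### 7.4 The twist

By (4.2), such a map is symplectic exactly when
$$(\delta J\wedge\gamma^{-1}\delta\gamma)=0. \tag{7.5}$$
The components of $\delta J$ are independent, so by Cartan's lemma $\delta\gamma$ is a combination of them. The general fibre of $J$ is irreducible, by Section 2.2 and the remark after Lemma 1. Hence $\gamma$ is a rational function of $J$.

Suppose $\gamma$ has order $\kappa\ne0$ along an irreducible hypersurface in $\mathfrak t$. The residue of (7.5) shows that $(\kappa,\delta J)$ vanishes on it, so the hypersurface is a hyperplane $(\kappa,J)=c$. Dividing $\gamma$ by the corresponding factors $((\kappa,J)-c)^\kappa$ leaves a morphism $\mathfrak t\to T$, which is constant. This gives (7.1). Conversely, each factor in (7.1) satisfies (7.5).

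It remains to prove uniqueness. If $B_{\nu,\gamma}$ is the identity, then $M=[t]$ with $t$ invertible on $\Gamma^\circ$. By Lemma 3, $t$ is a function of $u$. Since $M$ is one too, $t$ takes $W$-invariant values. Each $\nu_x$ is then $W$-invariant, hence zero. So $M$ is the constant $\gamma$, which commutes with a general $L$, and $\gamma=1$. This completes the proof of Theorem 2. ∎

## 8. Concluding remarks

Theorem 2 gives a precise answer to the question raised in [3]. For sl(2) we have $P^\vee=\mathbb Z\varpi$, and $\mathcal L$ consists of the integer vectors with even sum. The one-point maps of [3] have type $\pm\varpi$ at $\lambda$ and $-\varpi$ at infinity. Their $n$ maps attached to the Hamiltonians $H_k$ have types $\pm\varpi$ at $\lambda$ and at $a_k$. For $m\ge1$ these types generate $\mathcal L$.

Under the hypotheses of Theorem 2, every integrable map of the sl(2) magnet is therefore a product of the maps of [3], their inverses, and a rotation about the field with $\gamma$ rational in $J_3$. By the uniqueness statement, rotations with nonconstant $\gamma$ are not products of BTs with constant parameters. So the conjecture holds once these rotations are added, and they cannot be omitted.

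The case $m=0$ classifies the single-valued rational integrable maps for every $\mathfrak g$ and every $n\ge2$. They are the Schlesinger transformations at $a_1,\dots,a_n,\infty$, which form a lattice of rank $r(n+1)$, composed with the rotations (7.1).

Three limits of the result should be noted. The field $\chi$ and the orbits are assumed regular semisimple. Theorem 2 does not cover $n=2,3$ with $m\ge n$, although Theorem 1 does. Finally, the $\lambda_i$ are constants. By (4.2), one also obtains symplectic maps when they are functions of the integrals with $\sum_i\delta(\nu_{\lambda_i},\mu_i)\wedge\delta\lambda_i=0$. Such maps are in general branched differently, and we have not classified them.
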